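# Kingman's coalescent and the Wright–Malécot formula for locally regulated populations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the large-scale genealogy of the branching annihilating random walk, and of a class of other populations with local density regulation, with all parameters held fixed. On a large torus in dimension $d\ge2$, the genealogy of a sample converges to Kingman's coalescent, and we identify the effective population size. On $\mathbb Z^2$ we prove the Wright–Malécot formula for identity by descent, including its Bessel function and the constant in its denominator. The results also hold for the discrete-time contact process throughout its supercritical phase. The main tool is an exact Markov renewal structure for any number of lineages, which needs no monotonicity.

## 1. Introduction

### 1.1 The models

Fix $d\ge2$ and $R\ge1$. Write $|x|$ for the Euclidean norm. Distances and balls $B(x,r)$ refer to the supremum norm $\|x\|$. Put $B(r)=B(0,r)$ and $V=(2R+1)^d$.

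The habitat $\Lambda$ is $\mathbb Z^d$ or the torus $\mathbb T_L=(\mathbb Z/L\mathbb Z)^d$. A configuration is a set $\zeta\subset\Lambda$ of occupied sites, identified with its indicator. Its local density is $\delta(x,\zeta)=|\zeta\cap B(x,R)|/V$.

Let $\varphi:[0,1]\to[0,1]$ vanish exactly at $0$. Given generation $\zeta$, the sites behave independently. Site $x$ is occupied in the next generation with probability $\varphi(\delta(x,\zeta))$, and its parent is then uniform in $\zeta\cap B(x,R)$. We treat two cases.

**(A)** The function $\varphi$ is $C^1$ and $\varphi'(0)>1$. It has a fixed point $\theta>0$ with $|\varphi'(\theta)|<1$ that attracts every orbit in $(0,1]$. The range $R$ is fixed and at least $R_0(\varphi,d)$.

**(B)** $R=1$ and $\varphi=p\mathbf 1_{(0,1]}$, where $p$ exceeds the critical value of the associated oriented site percolation. This is the supercritical discrete-time contact process.

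In the *branching annihilating random walk* (BARW), each individual has a Poisson($\mu$) number of children, placed uniformly within distance $R$. Children sharing a site annihilate. This is the case $\varphi(w)=\mu we^{-\mu w}$, which satisfies (A) for every $\mu\in(1,e^2)$ by [1, Lemma 4.1]. Another example of (A) is $\varphi(w)=1-e^{-\mu w}$ with $\mu>1$, where one child per site survives.

### 1.2 Previous results

Population genetics routinely replaces a fluctuating population by one of constant "effective" size. Its two basic predictions are Kingman's coalescent [13] for the genealogy of a sample, and the Wright–Malécot formula [17] for the decay of relatedness with distance. Both are theorems when local population sizes are fixed in advance [9, 16, 20, 21]. Felsenstein [10] observed that Malécot's derivation is inconsistent without density regulation. The programme surveyed in [6] seeks to justify effective sizes for populations that regulate themselves. The strongest results I know of are the following.

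* **One lineage.** Oswald [19] proved a law of large numbers and an annealed invariance principle for the BARW with $\mu\in(1,e^2)$ and large $R$. Annealed and quenched central limit theorems are known for model (B) [3] and for logistic branching random walks [2, 4].
* **Dimension one.** The lineages of model (B) converge to the Brownian web [7].
* **Two lineages in the plane.** For logistic branching random walks, Birkner, Depperschmidt and Schlüter [5] proved that lineages at initial distance of order $N$ remain distinct for $N^{2\gamma}$ generations with probability tending to $1/\gamma$, for $\gamma\ge1$. This confirms Malécot's prediction at the level of logarithmic exponents. The Bessel function and the effective parameters are invisible at that level.

Kingman limits under logistic regulation are known in non-spatial models, for example [12]. To my knowledge, none was known for a locally regulated spatial population at fixed density.

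### 1.3 Results

On $\mathbb Z^d$ each model has a stationary version $\eta$, obtained by starting from full occupancy in the remote past. For the BARW this is the equilibrium of [1, 19]. A single lineage of $\eta$ satisfies an invariance principle with covariance $\sigma^2I$, where $\sigma>0$; this is reproved below.

Let $P_{x,0}$ be the law conditioned on $x,0\in\eta_0$. Let $\tau$ be the number of generations back to the most recent common ancestor of these two individuals. With mutation probability $\nu$ per birth, they are identical by descent with probability $E_{x,0}(1-\nu)^{2\tau}$.

**Theorem 1 (Wright–Malécot formula).** *Assume (A) or (B). If $d=2$, there is a constant $\mathcal N\in\mathbb R$ such that*
$$
E_{x,0}\big[(1-\nu)^{2\tau}\big]=\frac{K_0\big(\sqrt{2\nu}\,|x|/\sigma\big)+o(1)}{\mathcal N+\log(1/\sqrt{2\nu})}
$$
*as $\nu\to0$ and $|x|\to\infty$, at arbitrary relative rates. Here $K_0$ is the modified Bessel function. If $d\ge3$, there is an effective density $\rho_e\in(0,\infty)$ such that, as $|x|\to\infty$,*
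$$
P_{x,0}(\tau<\infty)\sim\frac{\Gamma(d/2-1)}{4\pi^{d/2}\sigma^2\rho_e}\,|x|^{2-d}.
$$

For model (B), an asymptotic of the second form is stated in [6]. Here it serves to identify the constant in the effective population size
$$
N_L=\frac{L^2\log L}{2\pi\sigma^2}\quad(d=2),\qquad N_L=\rho_eL^d\quad(d\ge3).
$$

**Theorem 2 (Kingman's coalescent).** *Assume (A) or (B). Start the population on $\mathbb T_L$ from full occupancy at time $-S_L$, where $S_L/N_L\to\infty$ and $S_L$ grows at most polynomially. Sample $n$ individuals uniformly at time $0$. Let $\Pi^L_t$ be their partition according to their ancestors at time $-t$. Then $(\Pi^L_{\lfloor tN_L\rfloor})_{t\ge0}$ converges in law, in the Skorokhod topology, to Kingman's $n$-coalescent, in which each pair of blocks merges at rate one.*

*In case (A), the same holds from arbitrary nonempty initial configurations, with no upper bound on $S_L$, conditionally on survival to time $0$. In particular it holds in quasi-equilibrium.*

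The threshold $R_0$ does not depend on $n$.

As a consequence, colour the individuals at time $-\lfloor tN_L\rfloor$ red independently with probability $w$, and let colours be inherited. The red fraction at time $0$ converges in law to $W_t$, where $dW=\sqrt{W(1-W)}\,dB$ and $W_0=w$. Indeed, its $n$-th moment is $E[w^{\#\Pi^L_{\lfloor tN_L\rfloor}}]+o(1)$, and the usual moment duality applies.

We do not treat the BARW with $\mu\ge e^2$ or small $R$, or the logistic model of [5].

**Method and credit.** We cut lineages at times before which only the presence of the ancestors matters. This extends the regenerations of [3, 14, 18] to non-monotone systems; compare the cone constructions in [2, 4]. Section 2 defines these cuts and isolates two hypotheses. Section 3 verifies the hypotheses in case (A), using the contraction idea of [1] and a multiscale argument in the spirit of [8, 11]. Sections 4–6 derive the theorems from the hypotheses. The last step of Section 6 follows Cox [9].

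We write $t^{-\infty}$ for a quantity that is $O(t^{-k})$ for every $k$, and call it *negligible*. Constants may depend on the model and on $n$, unless stated otherwise.

## 2. An exact renewal structure

### 2.1 Construction

Attach to each $(x,t)\in\Lambda\times\mathbb Z$, independently, a uniform variable $U(x,t)\in[0,1)$ and a uniform ordering $\pi(x,t)$ of $B(x,R)$. We call these variables the *noise*. If generation $t-1$ is $\zeta$, then $x$ is occupied at time $t$ when $U(x,t)<\varphi(\delta(x,\zeta))$. Its parent is the first site of $\zeta$ in the ordering $\pi(x,t)$.

Let $\Phi_{s,t}$ be the resulting flow, and put
$$\eta^\ell_t=\Phi_{t-\ell,t}(\Lambda).$$
A *path* visits consecutive times with spatial steps at most $R$. It is a *line of descent* in a trajectory of the flow if all its points are occupied and each is the parent of the one a generation later.

A site with $U<\min_{1\le i\le V}\varphi(i/V)$ is occupied whenever it has a possible parent. So with positive probability the noise *forces* a given finite tree of paths: they are lines of descent for every configuration containing the root.

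Until Section 4 we work on $\mathbb Z^d$. Our first hypothesis is:

**(H1)** $P(\eta_0^\ell(0)\ne\eta_0^{\ell+1}(0))=\ell^{-\infty}$, and the limit $\eta_t=\lim_\ell\eta^\ell_t$ has density $\rho>0$.

Since $\Phi_{t-1,t}\eta^\ell_{t-1}=\eta_t^{\ell+1}$, the limit is a stationary trajectory. It is a function of the past noise.

For each $n$,
$$
\inf_{|A|\le n}P(A\subset\eta_0)>0.\tag{2.1}
$$
Indeed, each probability is positive by forcing. Any sequence of sets $A$ has a subsequence that splits into fixed shapes moving apart. Along it the probability factorises asymptotically, by (H1).

### 2.2 Cuts

For $\mathbf x=(x_1,\dots,x_n)$, let $P_{\mathbf x}=P(\,\cdot\mid x_1,\dots,x_n\in\eta_0)$. Let $X^i_t$ be the position of the ancestor of $(x_i,0)$ at time $-t$, and put $\mathbf X=(X^1,\dots,X^n)$.

Let $\boldsymbol\gamma$ be an $n$-tuple of paths, indexed backwards in time like $\mathbf X$. It is *robust on $[s,t]$* if its paths are lines of descent between times $-t$ and $-s$ for **every** configuration at time $-t$ containing the sites $\boldsymbol\gamma(t)$. This property depends only on the noise at times in $(-t,-s]$.

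A time $t\ge1$ is a *cut* if $\mathbf X$ is robust on $[0,t]$. Let $T_1<T_2<\cdots$ be the cuts, and put $T_0=0$. A *piece* is the part of $\mathbf X$ between consecutive cuts.

**Lemma 2.1.** *Condition on $s$ being a cut, on $\mathbf X|_{[0,s]}$, on the earlier cuts, and on any event determined by the noise in $(-s,0]$. Then the lineages after $s$, together with their cuts, have law $P_{\mathbf X_s}$. In particular, the pieces form a Markov chain.*

*Proof.* Suppose $\boldsymbol\gamma$ starts at $\mathbf x$ and is robust on $[0,s]$. Then
$$\mathbf x\subset\eta_0\text{ and }\mathbf X|_{[0,s]}=\boldsymbol\gamma\quad\Longleftrightarrow\quad\boldsymbol\gamma(s)\subset\eta_{-s}.$$
So the conditioning event is the intersection of $\{\boldsymbol\gamma(s)\subset\eta_{-s}\}$ with an event of the noise in $(-s,0]$. The latter is independent of all earlier noise.

An extension of $\boldsymbol\gamma$ is robust on $[0,t]$ if and only if it is robust on $[s,t]$. One direction is restriction. For the other, robustness on $[s,t]$ produces a configuration at time $-s$ containing $\boldsymbol\gamma(s)$. Thus the later cuts are exactly the cuts of the sample $\boldsymbol\gamma(s)$ taken at time $-s$. ∎

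Our second hypothesis is:

**(H2)** For each $n$, $\ \sup_{\mathbf x\in(\mathbb Z^d)^n}P_{\mathbf x}(T_1>t)=t^{-\infty}$.

Under (H1) and (H2), the pieces of a single lineage are i.i.d. up to translation. They have all moments, and their law has the lattice symmetries. By forcing,
$$
P_0(T_1=1,\ X_1=e)>0\qquad\text{for all }e\in B(R).\tag{2.2}
$$
The invariance principle follows, with $\sigma^2=E_0|X_{T_1}|^2/(d\,E_0T_1)>0$.

For independent lineages, each in its own copy of the noise, a cut will mean a common cut of all of them.

**Lemma 2.2.** *Assume (H1) and (H2). If the $x_i$ are at mutual distances at least $r$, the law of the first piece under $P_{\mathbf x}$ is within $r^{-\infty}$, in total variation, of that of independent lineages. The first cut of independent lineages has all moments.*

*Proof.* Let $j=\lfloor r/(5R)\rfloor$. Outside a negligible event, $\eta_{-j}=\eta_{-j}^j$ on each $B(x_i,Rj)$. The occupancy of $x_i$, its lineage up to time $j$ and its individual cuts up to time $j$ are then functions of the noise in $B(x_i,2Rj)\times(-2j,0]$. These boxes are disjoint.

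For $t\le j$, whether the $i$-th path is a line of descent depends on the configuration at time $-t$ only inside $B(x_i,Rt)$. So joint robustness is equivalent to robustness of each path. Now use (2.1) and (H2). Letting $r\to\infty$ in (H2) gives the last claim. ∎

**Proposition 2.3.** *Hypotheses (H1) and (H2) hold in cases (A) and (B).*

*Proof in case (B).* Call $(x,t)$ open if $U(x,t)<p$. Then $x\in\eta_t^\ell$ exactly when an open path of $\ell$ points leads backwards from $(x,t)$. In supercritical oriented percolation, the probability that a cluster is finite with height at least $\ell$ is at most $Ce^{-c\ell}$ [3, Lemma A.1]. This gives (H1).

Let $\mathbf Y^t$ be the lineages of $\mathbf x$ in the process started from $\mathbb Z^d$ at time $-t$. They exist whenever $\mathbf x\subset\eta_0$. They are robust on $[0,t]$: in a smaller configuration containing their endpoints, they remain occupied and vacant points remain vacant.

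For $1\le i\le\ell$, test whether the endpoints of $\mathbf Y^{i\ell}$ lie in $\eta^\ell_{-i\ell}$. The noise in $(-i\ell,0]$ determines these endpoints and all earlier tests. Given that noise, the test succeeds with probability at least $\rho^n$, by Harris's inequality. After a success the endpoints lie in $\eta_{-i\ell}$, except with probability $Ce^{-c\ell}$, and then $i\ell$ is a cut. Hence $P_{\mathbf x}(T_1>\ell^2)\le Ce^{-c\ell}$. ∎

## 3. Proof of Proposition 2.3 in case (A)

In Sections 3.1–3.3 time runs forwards. Until $R$ is fixed in Section 3.3, constants do not depend on $R$.

For configurations $\omega,\omega'$, sets of sites $A,A'$ and times $s\le t$, write
$$(\omega,A,s)\to(\omega',A',t)$$
if both of the following hold.

1. For every $\zeta$ that agrees with $\omega$ on $A$, the configuration $\Phi_{s,t}\zeta$ agrees with $\omega'$ on $A'$.
2. For each $z\in\omega'\cap A'$, some path from $A\times\{s\}$ to $(z,t)$ is occupied in the trajectories of all such $\zeta$.

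This relation is transitive. For fixed $\omega,\omega',s,t$, it is preserved by taking unions of the sets, by enlarging $A$ and by shrinking $A'$. Finite range gives the *light-cone rule*
$$
(\omega,B(x,r),s)\to(\Phi_{s,t}\omega,B(x,r-R(t-s)),t).
$$

For $a,b\le1$, call $(x,t)$ *$(\ell,a,b)$-good* if the following hold.

* **(G1)** $(\eta^\ell_t,B(x,2R\ell),t)\to(\eta^\ell_{t+\ell},B(x,(2+a)R\ell),t+\ell)$.
* **(G2)** In the trajectory started from $\eta^\ell_t$ at time $t$, if $(x,t+\ell)$ is occupied, then its ancestor at time $t$ lies in $B(x,bR\ell)$.

This event depends only on the noise in $B(x,4R\ell)\times(t-\ell,t+\ell]$. For $a>b$, it says that agreement between trajectories spreads faster than lineages move.

### 3.1 The initial scale

**Lemma 3.1.** *There is $\alpha\le1/100$, with $1/\alpha$ an integer, such that for all large $R$ and $\ell=8R/\alpha$,*
$$P\big((0,0)\text{ is }(\ell,4\alpha,\alpha)\text{-good}\big)\ge1-e^{-cR},\qquad P(0\in\eta_0^\ell)\ge\theta/2.$$

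*Proof.* **Step 1: a uniform law of large numbers.** Given $\varepsilon>0$, call $(x,t)$ *regular* if, for every configuration $\zeta$ and every rectangle $Q\subset B(x,R)$,
$$
\Big|\,|Q\cap\Phi_{t-1,t}\zeta|-\sum_{y\in Q}\varphi(\delta(y,\zeta))\Big|\le\varepsilon V.\tag{3.1}
$$
This has probability at least $1-Ce^{-cR^d}$. To see it, tile space by cubes of side $\lceil\varepsilon'R\rceil$. On each cube, $\varphi(\delta(\cdot,\zeta))$ oscillates by $O(\varepsilon')$, uniformly in $\zeta$. By the Dvoretzky–Kiefer–Wolfowitz inequality, with the stated probability the empirical distribution function of $U$ is within $\varepsilon'$ of uniform on every cube meeting $B(x,R)$. The cubes crossing the boundary of $Q$ have total volume $O(\varepsilon'V)$. Take $\varepsilon'$ small.

We may therefore assume that all points of $B(10R\ell)\times(-\ell,\ell]$ are regular. Everything below takes place in this box. Let $\mathsf K$ denote averaging over $R$-balls. The density profile $\delta_t$ of any trajectory satisfies
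$$|\delta_t-\mathsf K\varphi(\delta_{t-1})|\le\varepsilon.$$

**Step 2: densities.** Choose $\lambda>1$ and $0<w_0\le\theta/2$ with $\varphi(w)\ge\lambda\min(w,w_0)$ on $[0,1]$. Choose $n_1$ such that $\lambda^{n_1}\mathsf K^{n_1}\mathbf 1_{B(R)}\ge2$ on $B(2R)$ for all large $R$. This is possible because, for large $n_1$, a sum of $n_1$ uniform variables on $[-1,1]^d$ has density at least $cn_1^{-d/2}$ on $[-3,3]^d$. Put $w_1=w_0\lambda^{-n_1}$ and $\alpha=1/(100n_1)$.

If $\delta_t\ge w_1$ on $B(x,R)$, induction gives $\delta_{t+i}\ge w_1\lambda^i\mathsf K^i\mathbf 1_{B(x,R)}-C\varepsilon$ for $i\le n_1$. For small $\varepsilon$, therefore,
$$
\delta_t\ge w_1\text{ on }B(x,R)\ \Longrightarrow\ \delta_{t+n_1}\ge w_1\text{ on }B(x,2R).\tag{3.2}
$$

Let $I=[\theta-\varepsilon_1,\theta+\varepsilon_1]\cap[0,1]$. Take $\varepsilon_1$ much smaller than $6^{-d}\alpha\theta$, and such that $|\varphi'|\le c_0<1$ on $I$. By compactness, some iterate $\varphi^{n_2}$ maps $[w_1,1]$ to within $\varepsilon_1/2$ of $\theta$. Continuous images of intervals are intervals, and averaging preserves intervals. Hence, for $\varepsilon\le(1-c_0)\varepsilon_1$ small enough,
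$$
i\ge n_2,\quad\delta_t\ge w_1\text{ on }B(x,iR)\ \Longrightarrow\ \delta_{t+i}(x)\in I.\tag{3.3}
$$

Let $\xi$ be the trajectory started from $\mathbb Z^d$ at time $-\ell$. By (3.3), its density lies in $I$ on $B(5R\ell)\times[-1,\ell]$. By (3.1),
$$
\big|\,|Q\cap\xi_t|-\theta|Q|\,\big|\le2\varepsilon_1V\tag{3.4}
$$
for $0\le t\le\ell$ and all rectangles $Q\subset B(x,R)$ with $x\in B(4R\ell)$.

**Step 3: agreement.** Let $\mathcal C$ be the deterministic class of configurations with density at least $w_1$ on $B(2R\ell-R)$. It contains $\mathbb Z^d$, and every configuration agreeing with $\xi_0=\eta^\ell_0$ on $B(2R\ell)$. Start all members of $\mathcal C$ at time $0$. By (3.2) and (3.3), all their densities lie in $I$ on $B((2+8\alpha)R\ell)\times[\ell/8,\ell]$.

Let $\mathcal D_t$ be the set of sites where these trajectories are not all equal at time $t$. Let $\mathcal E_t$ be the event that the points of our box up to time $t$ are regular. On $\mathcal E_t$, for $(x,t)$ in the region just described, the values $\varphi(\delta_t(x))$ lie in an interval of length at most $c_0|\mathcal D_t\cap B(x,R)|/V$. Disagreement at $(x,t+1)$ requires the independent variable $U(x,t+1)$ to fall in this interval. Thus
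$$
P(x\in\mathcal D_{t+1},\mathcal E_{t+1})\le c_0\max_{y\in B(x,R)}P(y\in\mathcal D_t,\mathcal E_t).
$$
Iterate $\alpha\ell=8R$ times and take a union bound. With probability at least $1-e^{-cR}$, all the trajectories agree on $B((2+4\alpha)R\ell)\times[\ell/4,\ell]$. This proves the first requirement of (G1).

**Step 4: paths.** By (3.4), each corner box $\{y:R/2\le\pm(y_i-x_i)\le R\text{ for all }i\}$ meets $\xi_t$, for any choice of signs. From an occupied point of $B((2+4\alpha)R\ell)\times\{\ell\}$ we can therefore step backwards through occupied points, reducing the norm by $R/2$ at each step until it is at most $R$.

At time $\ell/4$ this path lies in $B(7R\ell/4)$. Continue it along the lineage of $\xi$. It is occupied for every configuration agreeing with $\xi_0$ on $B(2R\ell)$: by Step 3 at times at least $\ell/4$, and by finite range at earlier times. This completes (G1).

Given $U$, a lineage of $\xi$ is a Markov chain with steps at most $R$. Sum (3.4) over the rectangles $\{y\in B(x,R):\pm(y_i-x_i)\ge r\}$ for $1\le r\le R$. This bounds each coordinate of the drift by $4\varepsilon_1R/(\theta-2\varepsilon_1)\le\alpha R/2$. Azuma's inequality gives (G2), with failure probability $Ce^{-c\ell}$.

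Finally, $P(0\in\eta_0^\ell)=E\varphi(\delta(0,\xi_{-1}))\ge\theta/2$. ∎

### 3.2 Renormalisation

Put $h=4+3/\alpha$ and $c_*=5h+11$. Define
$$
M_k=2^{k+1}c_*/\alpha,\qquad\ell_0=8R/\alpha,\qquad\ell_{k+1}=M_k\ell_k,
$$
$$
a_k=(3+2^{-k})\alpha,\qquad b_k=(2-2^{-k})\alpha.
$$
Then $a_k-a_{k+1}=b_{k+1}-b_k=c_*/M_k$. Call a point *$k$-good* if it is $(\ell_k,a_k,b_k)$-good, and *$k$-bad* otherwise. Let $p_k$ be the probability of being $k$-bad.

**Lemma 3.2.** *For large $R$, we have $p_k\le\exp(-c2^kR)$ for all $k$.*

*Proof.* We claim that if $(0,0)$ is $(k+1)$-bad, then $B(10R\ell_{k+1})\times[-\ell_{k+1},\ell_{k+1}]$ contains two $k$-bad points with disjoint dependence boxes. This gives
$$p_{k+1}\le(21R\ell_{k+1})^{2d+2}p_k^2.$$
Hence $2^{-k}\log p_k\le\log p_0+C\log R$, and Lemma 3.1 finishes the proof.

Suppose there are no two such points. Measure space in units of $R\ell_k$ and time in units of $\ell_k$. Drop the index $k$ from $M,a,b$, and write $\omega_i=\eta^{\ell_k}_{i\ell_k}$. For some $z$ and $i_0$, all bad points of the region at integer times lie in $B(z,8)\times[i_0,i_0+3]$. Call an integer *clean* if it is not in $(i_0,i_0+h)$.

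We first show that
$$
(\omega_i,B(r),i)\to\big(\omega_{i'},B(r+a(i'-i)-h-11),i'\big)\tag{3.5}
$$
whenever $13\le r\le5M$, $i\ge-M$, and $i'$ is clean with $i+h\le i'\le M$.

At a time with no bad points, taking unions in (G1) increases by $a$ any radius that is at least $2$. To cross the bad times, we use
$$
(\omega_s,B(x',11),s)\to(\omega_{s+h},B(x',2),s+h)\qquad\text{for }s\ge i_0.
$$
To prove this, choose $x\notin B(z,8)$ within distance $9$ of $x'$. By (G1), we can keep the ball $B(x,2)$ in place for four steps. We can then move it to $x'$ in $3/\alpha$ steps, since $a\ge3\alpha$. Using this crossing at most once, with $s=\max(i,i_0)$, gives (3.5).

Let $\xi$ and $\xi'$ be the trajectories started from $\mathbb Z^d$ at times $-M$ and $0$. Then $\xi_{1-M}=\omega_{1-M}$ and $\xi'_1=\omega_1$. By (3.5) with $r=5M$, on $B(4M)$ we have
$$
\xi_i=\omega_i\ \text{ for clean }i\in[0,M],\qquad\xi'_i=\omega_i\ \text{ for clean }i\in[h+1,M].
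$$

Choose clean $i\in[0,h]$ and $i'\in[M-h,M]$. Apply the light-cone rule on $[0,i]$ and $[i',M]$, and (3.5) in between. The result is
$$
(\xi_0,B(2M),0)\to(\xi'_M,B((2+a)M-c_*),M),
$$
which is (G1) at level $k+1$.

The lineage of $(0,M)$ in $\xi$ stays in $B(M)$ back to time $0$. It moves at most $b$ during $[i,i+1]$ if $i\notin[i_0,i_0+h)$, and at most $1$ otherwise. Its total displacement is at most $bM+h$. This gives (G2) at level $k+1$ and proves the claim. ∎

### 3.3 Cones and seeds

Put $t_k=2\ell_k/\alpha$. Call $(y,s)$ *$k$-calm* if every point of
$$B(y,3Rt_{k+1})\times[s-2t_{k+1},s+t_{k+1}]$$
is $k$-good. Call it *forward $k$-calm* if this holds for the points at times at least $s+\ell_k$. Forward calmness depends only on the noise after time $s$.

Calmness at level $k$ fails with probability at most $\exp(-c2^kR)$. Fix $R$ so large that these bounds sum to less than $\theta/4$. Since $\log t_k=O(k^2)$,
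$$
P\big((y,s)\text{ is not }k\text{-calm for some }k\text{ with }t_{k+1}\ge t\big)=t^{-\infty}.\tag{3.6}
$$

By (G1), agreement with $\eta^{\ell_k}$ on $B(x,2R\ell_k)$ passes from time $t$ to time $t+\ell_k$ whenever $(x,t)$ is $k$-good. Applying this to trajectories started from $\mathbb Z^d$ gives two facts.

* **(C1)** If $(y,s)$ is forward $k$-calm, then $\Phi_{s,s+t}\mathbb Z^d=\eta^{\ell_k}_{s+t}$ on $B(y,3Rt_{k+1})$, for all positive multiples $t\le t_{k+1}$ of $\ell_k$.
* **(C2)** If $(y,s)$ is $k$-calm, then $\eta^{\ell_{k+1}}=\eta^{\ell_k}$ on $B(y,3Rt_{k+1})\times[s-t_{k+1},s+t_{k+1}]$.

**Lemma 3.3.** *Let $(y,s)$ be forward $k$-calm for all $k\ge k_0$, and put $r_0=3Rt_{k_0}$. Let $\xi$ be a trajectory such that $\xi_{s+t}=\eta^{\ell_k}_{s+t}$ on $B(y,3Rt_{k+1})$, for every $k\ge k_0$ and every multiple $t$ of $\ell_k$ in $[t_k,t_{k+1}]$. Then:*

*(a) $(\xi_s,B(y,r_0),s)\to(\xi_{s+t},B(y,2\alpha Rt),s+t)$ for all $t\ge0$.*

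*(b) Every line of descent of $\xi$ starting at $(y,s)$ is a line of descent for every configuration that agrees with $\xi_s$ on $B(y,r_0)$.*

*Proof.* Take $(y,s)=(0,0)$ and put $t_*=t_{k_0}$. Use the light-cone rule up to time $t_*$, and then (G1) at level $k$ throughout $[t_k,t_{k+1}]$. For each multiple $t$ of $\ell_k$ in this interval,
$$
(\xi_0,B(r_0),0)\to\big(\xi_t,B(2Rt_*+3\alpha R(t-t_*)),t\big).
$$
This radius is at least $3\alpha Rt$, and $\ell_k\le\alpha t/2$. The light-cone rule gives (a) at all other times.

By (G2), a line of descent $\gamma$ from $(0,0)$ satisfies $\|\gamma(t)\|\le Rt_*+2\alpha R(t-t_*)$ at the same multiples $t$. Its distance from the boundary of the above ball is at least $\alpha Rt\ge2R\ell_k$. Whether $\gamma$ is a line of descent during $[t,t+\ell_k]$ depends on the configuration at time $t$ only inside $B(\gamma(t),2R\ell_k)$. Similarly, the initial segment depends only on $B(2Rt_*)$ at time $0$. This proves (b). ∎

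Call $y$ a *$t$-seed at time $s$* if
$$(\{y\},\{y\},s)\to(\eta^t_{s+t},B(y,\alpha Rt),s+t).$$
Thus the presence of one individual at $y$ determines the configuration on a large ball $t$ generations later. The event depends only on $U$ at times in $(s,s+t]$.

**Lemma 3.4.** *For all large $t$, a given site is a $t$-seed with probability at least some $c>0$. A given set of at least $\sqrt t$ sites contains no $t$-seed with probability $t^{-\infty}$, uniformly in the set.*

*Proof.* Take $s=0$ and $K=3t_0$. With positive probability, the noise in $(0,K]$ forces occupation of the whole forward light cone of $(y,0)$. Then $(\{y\},\{y\},0)\to(\mathbb Z^d,B(y,RK),K)$. Independently, with probability at least $1/2$, the point $(y,K)$ is forward $k$-calm for all $k$. On both events, (C1) and Lemma 3.3(a) show that $y$ is a $t$-seed for every $t\ge2K$.

For the second claim, select $\lfloor t^{1/4}\rfloor$ sites of the set at mutual distances at least $ct^{1/(4d)}$. In the events above, keep only the levels with $t_{k+1}\le t^{1/(5d)}$. The resulting events are independent for the selected sites, and their probabilities are bounded below. The other levels are covered by (3.6). ∎

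**Proof of (H1).** The set $\eta^1_0$ is a Bernoulli field of density $\varphi(1)>0$, independent of later noise. By Lemma 3.4, it contains a $t$-seed in $B(\alpha Rt)$, except with probability $t^{-\infty}$. In that case $\eta_t^{t+1}=\Phi_{0,t}\eta^1_0$ agrees with $\eta_t^t$ at the origin. Moreover, (C2) and Lemma 3.1 give $\rho\ge\theta/2-\theta/4$. ∎

Call $(x,s)$ *$K$-ready* if $\eta^K_{s-K}\cap B(x,\alpha RK/4)$ contains a $K$-seed at time $s-K$. This depends only on the noise in $B(x,3RK)\times(s-2K,s]$, and
$$
P\big((x,s)\text{ is not }K\text{-ready}\big)=K^{-\infty}.\tag{3.7}
$$
Indeed, by (H1) we may replace $\eta^K$ by the finitely dependent field $\eta^{\lfloor K^{1/4}\rfloor}$. This shows that the set has at least $\sqrt K$ sites outside a negligible event. The set is independent of the later noise, so Lemma 3.4 applies.

### 3.4 Proof of (H2)

Fix $n$. We will choose $k_0$ large, and then $k_1>k_0$ large with $\alpha R\ell_{k_1}/4\ge r_0=3Rt_{k_0}$. Put
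$$\mathcal K=\{\ell_{k_1},\dots,\ell_{k_1+n^2}\},\qquad K^*=\max\mathcal K.$$
Call a point *nice* if it is $k$-calm for all $k\ge k_0$ and $K$-ready for all $K\in\mathcal K$.

**Step 1: most points of every path are nice.** Consider a stationary set of defects of density $p$, where being a defect at $(x,s)$ depends only on the noise in $B(x,Rw)\times[s-w,s+w]$. Suppose $p'=(3Rw)^dwp<1$ and $w\le t$.

Divide the last $t$ generations into $J=\lceil t/w\rceil$ slabs of length $w$, and space into cubes of side $Rw$. A backward path from $(x,0)$ has at most $3^{dJ}$ possible sequences of cubes at the starts of the slabs. Given such a sequence, the path is confined in each slab to a box that contains a defect with probability at most $p'$. These events are independent for slabs in the same class modulo $3$.

So the probability that some path meets defects in more than $\varepsilon J$ slabs is at most $3^{dJ}2^J(p')^{\varepsilon J/3}$. This is at most $e^{-J}$ if $\varepsilon=C_d/\log(1/p')$.

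For failures of $k$-calmness take $w=4t_{k+1}$, which gives $\varepsilon=O(2^{-k})$. Use this bound when $w\le\sqrt t$. For higher levels, use (3.6) and a union bound over the light cone. For failures of $K$-readiness take $w=3K$; then $\varepsilon\to0$ as $K\to\infty$, by (3.7).

We can therefore choose $k_0$ and $k_1$ so that, with probability $1-t^{-\infty}$, every backward path from $(x,0)$ has at most $t/(2n)$ points that are not nice among its first $t$ points. By (2.1), outside an event of negligible $P_{\mathbf x}$-probability, there are at least $t/2$ times $s<t$ at which all the points $(X_s^i,-s)$ are nice.

**Step 2: each such time gives a chance of a cut.** Let $\mathcal F_s$ be generated by all of $U$ and by the orderings at times later than $-s$. It determines $\eta$, the path $\mathbf X|_{[0,s]}$, and the cuts up to $s$.

Call $s$ *promising* if, for some $K\in\mathcal K$, the tuple $\mathbf X|_{[0,s]}$ has an extension to $[0,s+K]$ with these properties:

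* paths that meet stay together;
* the endpoints lie in $\eta_{-s-K}$;
* the extension is robust on $[0,s+K]$ whenever, at each new step, the ordering lists the proposed parent first.

Being promising is $\mathcal F_s$-measurable. At a promising time, the conditional probability of a cut in $(s,s+K^*]$ is at least $V^{-nK^*}$.

We claim that $s$ is promising if all the points $(X^i_s,-s)$ are nice. The intervals $(\alpha RK/4,2RK]$, for $K\in\mathcal K$, are disjoint. Choose $K$ whose interval contains none of the pairwise distances of $\mathbf X_s$. The positions then split into clusters of diameter at most $\alpha RK/4$, at mutual distances greater than $2RK$.

For each cluster, readiness supplies a $K$-seed $y\in\eta^K_{-s-K}$ within $\alpha RK/4$ of one member. By (C2), $y\in\eta_{-s-K}$. The ball $B(y,\alpha RK)$ contains $B(X^i_s,r_0)$ for every member of the cluster. So every configuration containing $y$ evolves to agree with $\eta_{-s}$ on these balls. Lemma 3.3(b) applies to $\eta$ by (C2). It shows that the paths $X^i|_{[0,s]}$ of the cluster are lines of descent for every such configuration.

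The seed also supplies a path from $(y,-s-K)$ to each member, occupied for every such configuration. Whenever two of these paths meet, let them share the same continuation into the past. Paths of different clusters cannot meet. This is the required extension.

By Step 1, outside a negligible event there are at least $t/(2K^*)$ promising times before $t$ that are spaced at least $K^*$ apart. Successive conditioning gives
$$
P_{\mathbf x}(T_1>t+K^*)\le t^{-\infty}+(1-V^{-nK^*})^{t/(2K^*)}.
$$
This proves (H2) and completes Proposition 2.3. ∎

## 4. Passing to the torus

From now on we assume (H1) and (H2). Put $j=\lfloor\sqrt L\rfloor$. On $\mathbb T_L$, locality and (H1) give $P(\eta_0^j\ne\eta_0^{j+1})\le\varepsilon_L^2$ for some negligible $\varepsilon_L>0$. So the process started from full occupancy at time $s$ equals $\eta^j$ throughout $[s+j,s+S]$, except with probability $S\varepsilon_L^2$.

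To keep an exact Markov property we use an auxiliary stationary process. Add to the noise independent *resets*, with probability $\varepsilon_L$ in each generation. A reset fills the torus with individuals that have no parents. Let $\eta$ be the process run from the most recent reset. Then
$$P(\eta_0\ne\eta_0^j)\le(j+1)\varepsilon_L.$$
Over polynomially many generations, $\eta$ therefore equals $\eta^j$ and has no resets, outside a negligible event. It suffices to prove the first part of Theorem 2 for $\eta$.

Lemma 2.1 holds verbatim for $\eta$. If there is no further cut, send the chain to a cemetery state where all test functions vanish.

Lift the sample to $\mathbb Z^d$ so that the projection is injective on its $2Rj$-neighbourhood. Such a lift exists for large $L$: cut each coordinate circle in its largest gap. Outside negligible events, the lineages and cuts up to time $j$ are the same function of the noise in this neighbourhood, on the torus and on $\mathbb Z^d$. Hence (2.1) holds on large tori, and:

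**(T)** The law of the first piece, and that of the lineages up to time $j$, are within $L^{-\infty}$ of the projections of their laws on $\mathbb Z^d$.

**Arbitrary initial states in case (A).** By conditioning on the state at time $-L^{d+1}$ if necessary, we may assume $S=S_L\le L^{d+1}$. Outside a negligible event, $\eta^j$ is a nonempty trajectory on $[-S,0]$, and all points at these times are $j$-ready.

On this event, a trajectory that agrees with $\eta^j_s$ on $B(x,\alpha Rj/4)$ contains a $j$-seed there. It therefore agrees with $\eta^j_{s+j}$ on $B(x,3\alpha Rj/4)$. So agreement on one such ball spreads to the whole torus within $O(L)$ generations.

At each time $-S+ij$ with $0\le i<j$, if the population is alive, its first occupied site in a fixed ordering is a $j$-seed with conditional probability at least $c$. A success creates agreement on such a ball.

Let $\mathcal A$ be the event of survival to time $-S+CL$. We conclude that $P(\mathcal A)\ge c-o(1)$. Also, on $\mathcal A$ the population equals $\eta^j$ throughout $[-S+CL,0]$, outside a negligible event. So survival to time $0$ differs from $\mathcal A$ by a negligible event. Finally, $\mathcal A$ is independent of $\eta^j$ and the orderings after time $-S+CL+j$. Thus the second part of Theorem 2 also reduces to the statement for $\eta$.

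## 5. Two lineages

### 5.1 The difference chain

Let $D_k=X^1_{T_k}-X^2_{T_k}$ and $\kappa=\inf\{k:D_k=0\}$. For two independent lineages, let $\bar T$ be the first cut and $\bar D$ the increment of their difference up to that time. Put $m=E\bar T$. The variable $\bar D$ is symmetric. Its covariance is $2m\sigma^2I$, because the difference of independent lineages satisfies a central limit theorem with covariance $2\sigma^2I$.

For $0\le u\le1$, define on $\mathbb Z^d$
$$
Q_uf(x)=E_{x,0}[e^{-uT_1}f(D_1)],\qquad\bar Q_uf(x)=E[e^{-u\bar T}f(x+\bar D)].
$$
Write $\langle x\rangle=1+|x|$. Lemma 2.2, (H2) and the Cauchy–Schwarz inequality give
$$
|(Q_u-\bar Q_u)f(x)|+|\partial_u(Q_u-\bar Q_u)f(x)|=\langle x\rangle^{-\infty},\tag{5.1}
$$
uniformly in $u$ and in functions with $|f(y)|\le\langle y\rangle^3$.

**Lemma 5.1.** *(a) On $\mathbb Z^d$ for $u\ge0$, and on large tori for $u\ge L^{-d-1}$,*
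$$\sup_xE_{x,0}\sum_{k<\kappa}e^{-uT_k}\langle D_k\rangle^{-d-3}\le C.$$

*(b) On $\mathbb Z^d$, the expected number of steps until $D$ hits $0$ or leaves $B(r)$ is at most $Cr^2$, for large $r$.*

*Proof.* By forcing a tree, from any given $x$ the chain hits $0$ within a bounded number of steps with positive probability. So the expected number of visits to a fixed finite set before $\kappa$ is bounded, uniformly in the starting point.

Let $f_*(x)=(1+|x|^2)^{-(d+1)/2}$. Its Laplacian is asymptotic to $3(d+1)|x|^{-d-3}$. Taylor's formula and (5.1) give a finite set $W$ such that
$$
Q_0f_*-f_*\ge c\langle\cdot\rangle^{-d-3}-C\mathbf 1_W.\tag{5.2}
$$
Since $f_*$ is bounded, summing along the chain proves (a) on $\mathbb Z^d$.

On the torus, use representatives in $(-L/2,L/2]^d$. Inequality (5.2) then holds with an extra error $CL^{-d-1}$. For $\|x\|\le L/4$ this follows from (T), and elsewhere from $0\le f_*\le CL^{-d-1}$. So the undiscounted sum over $k<\kappa\wedge K$ has mean at most $C(1+KL^{-d-1})$. Use $T_k\ge k$, and average over an independent $K$ with $P(K>k)=e^{-uk}$.

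For (b), apply the same argument to $f=|x|^2\wedge4dr^2$. It satisfies $Q_0f-f\ge c-C\mathbf 1_W$ on $B(r)$, for a finite set $W$ independent of $r$. ∎

Put $\chi_u(v)=E[e^{-u\bar T+iv\cdot\bar D}]$. It is real by symmetry. By (2.2) and Taylor expansion, on $[-\pi,\pi]^d$,
$$
1-|\chi_u(v)|\ge c(u+|v|^2),\qquad1-\chi_u(v)=m(u+\sigma^2|v|^2)+O\big((u+|v|^2)^2\big).\tag{5.3}
$$

We consider two limits together:

* the *plane limit*: $\Lambda=\mathbb Z^2$ and $u\to0$;
* the *torus limit*: $\Lambda=\mathbb T_L$, $L\to\infty$ and $u=\lambda/N_L$, with $\lambda>0$ fixed.

Let $G=\sum_k\bar Q_u^k(0,\cdot)$ be the Green function on $\Lambda$, viewed as a periodic function on $\mathbb Z^d$ in the torus case. It is the average of $\cos(v\cdot x)/(1-\chi_u(v))$ over the dual group of $\Lambda$. By (5.3), in both limits,
$$
uG(0)\to0,\qquad0\le G(0)-G(x)\le C|x|^2,\qquad G(0)-G(x)\to a(x).\tag{5.4}
$$
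Here $a$ is the potential kernel of $\bar D$, so $a(0)=0$ and $(\bar Q_0-I)a=\mathbf 1_{\{0\}}$. On $\mathbb Z^2$, (5.3) also gives
$$
|G(x)-G(y)|\le C\log(2+|x-y|),\tag{5.5}
$$
and hence the same bound for $a$.

We use two standard facts about symmetric irreducible random walks with all moments [15, Chapter 4]. For $d=2$, the kernel $a$ is unbounded. For $d\ge3$, we have $a=g(0)-g$, where the Green function $g$ satisfies
$$
g(x)\sim\frac{\Gamma(d/2-1)}{4\pi^{d/2}m\sigma^2}|x|^{2-d}.\tag{5.6}
$$

### 5.2 A harmonic function

**Lemma 5.2.** *There is a function $h$ on $\mathbb Z^d$, of at most logarithmic growth, with $h(0)=0$ and $Q_0h=h$ off the origin, and with the following properties. The function $\psi=(\bar Q_0-I)h$ satisfies*
$$
\psi(x)=\langle x\rangle^{-\infty},\qquad h=a*\psi-(a*\psi)(0),\qquad q:=\sum_x\psi(x)>0.
$$
*If $d=2$, then $q=1$. If $d\ge3$, then $P_{x,0}(\tau<\infty)=(g*\psi)(x)$.*

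*Proof.* In both cases, the decay of $\psi$ follows from harmonicity and (5.1).

For $d=2$, set
$$h(x)=a(x)+E_{x,0}\sum_{k<\kappa}(Q_0a-a)(D_k).$$
By (5.1) and Lemma 5.1, the sum converges and $h-a$ is bounded. The Markov property gives harmonicity. The function $h-a*\psi$ is $\bar Q_0$-harmonic, with bounded increments and sublinear growth. Its increments are bounded harmonic functions of a random walk, hence constant, hence zero. Finally $a*\psi=qa+O(1)$, which forces $q=1$.

For $d\ge3$, set $h(x)=P_{x,0}(\kappa=\infty)$. For small $\varepsilon>0$, both $g+\varepsilon f_*$ and $g-\varepsilon f_*$ are comparable to $g$. By (5.1) and (5.2), they are respectively subharmonic and superharmonic for $Q_0$ outside a finite set $W\ni0$. By Lemma 5.1(a), $|D_k|\to\infty$ on $\{\kappa=\infty\}$. Optional stopping shows that the probability of hitting $W$ from $x$ is comparable to $g(x)$. Hence so is $1-h(x)$.

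Now $1-h-g*\psi$ is $\bar Q_0$-harmonic and tends to zero, so it vanishes. Since $(g*\psi)(x)=(q+o(1))g(x)$, we get $q>0$. ∎

For $d\ge3$, define $\rho_e=m/q$. Lemma 5.2 and (5.6) prove the second part of Theorem 1.

### 5.3 The Laplace transform of the coalescence time

**Proposition 5.3.** *Let $F=G*\psi$, with the convolution taken on $\mathbb Z^d$. In both limits,*
$$\sup_{x\in\Lambda\setminus\{0\}}\big|F(0)\,E_{x,0}e^{-u\tau}-F(x)\big|\to0.$$

*Proof.* By (5.4) and Lemma 5.2, $F=F(0)-h+r$, where $r\to0$ pointwise and $|r(y)|\le C\langle y\rangle^2$. Thus $\sup_y|r(y)|/\langle y\rangle^3\to0$.

Take $x\ne0$, and in the torus case take its centred representative. Then $(I-\bar Q_u)F(x)=\psi(x)$, with an additional error $L^{-\infty}$ on the torus. Also
$$(\bar Q_0-Q_0)1=0,\qquad(\bar Q_0-Q_0)h(x)=\psi(x).$$
Apply (5.1) to the three terms of $F$, and use $uF(0)\to0$. This gives
$$
(\bar Q_u-Q_u)F(x)=-\psi(x)+o(1)\langle x\rangle^{-d-3}.
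$$
Consequently $(I-Q_u)F(x)=o(1)\langle x\rangle^{-d-3}$, uniformly in $x$. By (T), the same holds with the torus kernel in place of $Q_u$.

Sum along the chain until $\kappa$. Since $F$ is bounded, Lemma 5.1(a) gives
$$F(x)=F(0)E_{x,0}e^{-uT_\kappa}+o(1).$$

It remains to replace $T_\kappa$ by $\tau$. Merging from separation $y$ takes at least $\|y\|/(2R)$ generations. By (H2) and (T),
$$E_{y,0}[(uT_1)\wedge1;\ \tau\le T_1]\le Cu\langle y\rangle^{-d-3}.$$
Lemma 5.1(a) now gives $0\le E_{x,0}e^{-u\tau}-E_{x,0}e^{-uT_\kappa}\le Cu$. Use $uF(0)\to0$ once more. ∎

**Proof of Theorem 1 for $d=2$.** Compare $G$ with
$$
\widetilde G(x)=\frac1{(2\pi)^2}\int_{\mathbb R^2}\frac{e^{iv\cdot x-|v|^2}}{m(u+\sigma^2|v|^2)}\,dv
=\frac{e^{u/\sigma^2}}{4\pi m\sigma^2}\int_1^\infty e^{-us/\sigma^2-|x|^2/(4s)}\,\frac{ds}s .
$$
By (5.3) and dominated convergence, the difference of the two Fourier integrands converges in $L^1(\mathbb R^2)$ as $u\to0$. So $G-\widetilde G$ converges uniformly, and its limit vanishes at infinity by the Riemann–Lebesgue lemma.

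The last integral, taken over $(0,\infty)$, equals $2K_0(\sqrt u|x|/\sigma)$. Hence, as $u\to0$ and $|x|\to\infty$,
$$
2\pi m\sigma^2G(x)=K_0(\sqrt u|x|/\sigma)+o(1),\qquad2\pi m\sigma^2G(0)=\log(1/\sqrt u)+c_1+o(1)
$$
for a constant $c_1$.

Since $|zK_0'(z)|\le1$, we have $G(x-y)-G(x)\to0$ for each fixed $y$. By (5.5) and $q=1$,
$$F(x)=G(x)+o(1),\qquad F(0)=G(0)-(a*\psi)(0)+o(1).$$
Apply Proposition 5.3 with $u=-2\log(1-\nu)=2\nu(1+O(\nu))$. This proves the formula, with $\mathcal N=c_1-2\pi m\sigma^2(a*\psi)(0)$. ∎

Taking $u=1/t$ in Proposition 5.3 and using (5.5), we also obtain, on $\mathbb Z^2$,
$$
P_{x,0}(\tau>t)\le C\,\frac{\log(2+|x|)}{\log t}\qquad(t\ge2).\tag{5.7}
$$

**Proposition 5.4.** *On $\mathbb T_L$, if $\|x_L\|=L^{1-o(1)}$, then $\tau/N_L$ converges in law under $P_{x_L,0}$ to an exponential variable of mean one.*

*Proof.* Work in the torus limit. Write $G=G_0+G'$, where the constant Fourier mode is
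$$G_0=\frac{L^{-d}}{1-\chi_u(0)}\sim\frac{N_L}{m\lambda L^d}.$$
The remainder is
$$G'(x)=\sum_{k\ge0}\big(\bar Q_u^k(0,x)-L^{-d}\chi_u(0)^k\big).$$
By (5.3), the $k$-th term is $O(k^{-d/2}e^{-ck/L^2})$ for $k\ge1$. If $\|x\|\ge L^{1-\varepsilon}$, the terms with $k\le L^{2-3\varepsilon}$ sum to $o(1)$, because $\bar D$ is centred and has all moments.

For $d\ge3$, it follows that $G'$ is bounded, $G'\to g$ pointwise, and $(G'*\psi)(x_L)\to0$. Recall that $(g*\psi)(0)=1$.

For $d=2$, it follows that $(G'*\psi)(x_L)=o(\log L)$. Summing over the nonzero Fourier modes, and using (5.3) and (5.4), gives $(G'*\psi)(0)\sim\log L/(2\pi m\sigma^2)$.

In both cases, with $c_L=qN_L/(mL^d)$,
$$
F(x_L)=c_L(\lambda^{-1}+o(1)),\qquad F(0)=c_L(\lambda^{-1}+1+o(1)).
$$
Proposition 5.3 gives $E_{x_L,0}e^{-\lambda\tau/N_L}\to1/(1+\lambda)$. ∎

## 6. Proof of Theorem 2

Call a sequence of samples on $\mathbb T_L$ *spread* if all pairwise distances are $L^{1-o(1)}$. For a pair $e$ of labels, let $\tau^e$ be its coalescence time. Put $\tau_*=\min_e\tau^e$, and let $T_*$ be the first cut at or after $\tau_*$.

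By (2.1), $P_{\mathbf x}$ is bounded by a constant times the corresponding measure for any subsample. We use this to transfer upper bounds from one or two lineages.

**Lemma 6.1.** *For a spread sequence of samples of size $n\ge2$:*

*(a) Each $\tau^e/N_L$ converges in law to an exponential variable of mean one.*

*(b) For each $\beta\in(0,1/8)$, with probability tending to one, $T_*-\tau_*\le L$ and $\mathbf X_{T_*}$ consists of exactly $n-1$ distinct sites, at mutual distances at least $L^{1-\beta}/2$.*

*Proof.* (a) Take $e=\{1,2\}$. Up to a negligible error, $P_{\mathbf x}$ is $P_{x_1,x_2}$ conditioned on $x_3,\dots,x_n\in\eta_0^j$. This event depends only on the noise in $(-j,0]$. The first cut of the pair after time $j$ occurs by time $2j$, outside a negligible event. The pair is still spread at that cut. Apply Lemma 2.1 and Proposition 5.4.

(b) Fix $0<\varepsilon<\beta/(10d)$, and put
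$$
\ell=L^\varepsilon,\qquad\Delta=L^{1-2\beta},\qquad\Delta'=L^{1-\beta},\qquad H=L^{d+\varepsilon}.
$$
By (a), $\tau_*\le H$ with probability tending to one. Over any polynomial time span, the following hold outside a negligible event.

* Gaps between consecutive cuts, for the sample and for each subsample, are at most $L^{\varepsilon/2}$.
* Each lineage moves at most $L^\varepsilon\sqrt t$ in any interval of length $t$.

The first statement follows from (H2) and (T). The second follows from moment bounds for sums of the i.i.d. centred increments of a single lineage.

**Free phases.** A free phase starts at a cut where all distances are at least some $r\ge\Delta$. It ends at the first cut where some pair is within distance $\ell$. No merger occurs during it, because the gaps between cuts are short. By Lemma 2.2 and (T), its first $H$ steps can be coupled, with negligible error, to the random walk formed by independent lineages at their common cuts.

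This walk needs at least $r^2L^{-\varepsilon}$ steps to end the phase, outside a negligible event. Let $Z_k^e$ be the difference of the pair $e$ in this walk. For distinct pairs $e,e'$, the step law of $(Z^e,Z^{e'})$ charges $0$ and all unit vectors of $\mathbb Z^{2d}$, by (2.2). Fourier inversion therefore gives
$$
P(\|Z^e_k\|\le\ell)\le C\ell^d(k^{-d/2}+L^{-d}),\tag{6.1}
$$
$$
P(\|Z^e_k\|\le\ell,\ \|Z^{e'}_k\|\le\Delta')\le C(\ell\Delta')^d(k^{-d}+L^{-2d}).\tag{6.2}
$$
Take $r=\Delta$ if $d\ge3$, and $r=L^{1-\varepsilon}$ if $d=2$. Summing (6.2) over $r^2L^{-\varepsilon}\le k\le H$ gives
$$
P(\text{the phase ends within }H\text{ steps with a second pair within }\Delta')\le CL^{3d\varepsilon-d\beta}.\tag{6.3}
$$

**Dimension two.** By (6.3), with probability tending to one, the first free phase ends with one pair within distance $\ell$ and all other pairs farther apart than $\Delta'$. By (5.7) and (T), the close pair merges within $j$ further generations, except with probability $C\varepsilon+o(1)$. Until the following cut, all lineages move $O(\sqrt L)=o(\Delta')$. Since $\varepsilon$ is arbitrary, (b) follows.

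**Dimensions $d\ge3$.** Suppose a free phase ends with one pair within distance $\ell$ and all other pairs farther apart than $\Delta'$. Apply Lemma 5.1(b), (T) and Markov's inequality. Within $\Delta^2L^\beta$ generations, the close pair merges or reaches distance $2\Delta$, except with probability $CL^{\varepsilon-\beta}$.

Until the following cut, each lineage moves $O(\Delta L^{\beta/2+\varepsilon})=o(\Delta')$. So by that cut, either the conclusion of (b) holds, or all distances are at least $\Delta$. Start a new free phase at the first cut where all distances are at least $\Delta$.

By (6.1), each free phase lasts at least $L^{d-(d+1)\varepsilon}$ steps with conditional probability $1-o(1)$. The expected number of phases begun by time $H$ is therefore $O(L^{(d+2)\varepsilon})$. The total failure probability is at most
$$
CL^{(d+2)\varepsilon}\big(L^{3d\varepsilon-d\beta}+L^{\varepsilon-\beta}\big)+o(1),
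$$
which tends to zero. ∎

**Spread samples.** Fix $\lambda>0$, and let
$$y_e=E_{\mathbf x}[e^{-\lambda\tau_*/N_L};\ \tau_*=\tau^e].$$
By Lemma 6.1(b), with probability tending to one the first merger involves exactly one pair, and the remaining lineages are spread at $T_*$. Apply Lemma 2.1 at $T_*$, and Lemma 6.1(a) both at time $0$ and at $T_*$. For each pair $e$ this gives
$$
\frac1{1+\lambda}=y_e+\frac1{1+\lambda}\sum_{e'\ne e}y_{e'}+o(1).
$$
Equivalently, $\lambda y_e+\sum_{e'}y_{e'}=1+o(1)$. Hence
$$y_e\to\frac1{\lambda+\binom n2}.$$

So $\tau_*/N_L$ is asymptotically exponential with rate $\binom n2$. The merging pair is asymptotically uniform and independent of it. By Lemma 2.1 and induction on $n$, the successive partitions and rescaled holding times converge jointly to those of Kingman's coalescent. This implies convergence in the Skorokhod topology.

**Uniform samples.** The field $\eta_0^j$ has dependence range $O(\sqrt L)$, so $|\eta_0|/L^d\to\rho$ in probability. The joint law of the population and a uniform sample is therefore within $o(1)$, in total variation, of a mixture of the measures $P_{\mathbf x}$ with weights $O(L^{-dn})$. Tuples with two sites within distance $L/\log L$ carry total weight $o(1)$. The convergence just proved holds along every spread sequence, so it is uniform over the remaining tuples. Together with Section 4, this proves Theorem 2. ∎
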